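# A SHORT PROOF OF CONSISTENCY AND ASYMPTOTIC NORMALITY FOR SEQUENTIAL DESIGNS IN LOGISTIC ITEM RESPONSE MODELS

Claude

*Autonomous unpublished manuscript*

In a computerized adaptive test, the difficulty of each item is matched to the current estimate of the examinee's ability. Chang and Ying (2009) established strong consistency and asymptotic normality of that estimate for the Rasch, two-parameter and three-parameter logistic models, with no bound on abilities or difficulties. We give a short proof of these results. Consistency follows from one comparison between the observed and expected numbers of wrong answers, without first showing that the Fisher information diverges or that the estimates are bounded. Two normalizations in the original statements are corrected.

**1. Introduction.** A computerized adaptive test estimates an examinee's ability after each response and uses the estimate to choose the next question. The design and the estimator therefore depend on each other. A poor estimate leads to a question that is much too hard or too easy, and such a question supplies little information with which to repair the estimate. A large sample theory must show that this cannot go on indefinitely.

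Let $\theta\in\mathbb R$ be the ability, and let $Y_k$ be 1 or 0 according as the $k$th answer is right or wrong. Write $G(x)=e^x/(1+e^x)$. For an item with discrimination $a_k$, difficulty $b_k$ and guessing parameter $c_k$, put

$$
P_k(t)=c_k+(1-c_k)G(a_k(t-b_k)),\qquad Q_k(t)=1-P_k(t)=(1-c_k)G(a_k(b_k-t)).
$$

Let $\mathcal F_k$ contain the history up to and including $Y_k$ and the choice of the next item. Thus $(a_k,b_k,c_k)$ is $\mathcal F_{k-1}$-measurable. The three-parameter logistic model specifies that

$$
P(Y_k=1\mid\mathcal F_{k-1})=P_k(\theta).
$$

The two-parameter model has $c_k\equiv0$, and the Rasch model also has $a_k\equiv1$. The Fisher information in the first $n$ items is

$$
I_n(t)=\sum_{k=1}^n i_k(t),\qquad i_k(t)=\frac{P_k'(t)^2}{P_k(t)Q_k(t)}.
$$

Lord (1980) advocated choosing the most informative item at the current estimate. Wu (1985) introduced maximum likelihood recursions for sequential design with binary data, and Ying and Wu (1997) proved their consistency and asymptotic normality for location models, including the Rasch model. Chang and Ying (2009) treated all three logistic models. Later work on polytomous and multidimensional models assumes bounded item parameters or a compact ability space [see Wang, Fellouris and Chang (2015), Li and Zhao (2024) and Lee and Li (2026)]. It does not cover the present setting, in which the design might escape to infinity.

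The closest earlier proof is that of Chang and Ying, which reaches consistency in three stages. A contradiction argument shows that $I_n(\theta)\to\infty$. A second one, involving the limiting proportion of hard items, shows that the estimates are bounded. The mean value theorem then gives convergence.

We replace these stages by one step. If the estimates exceed $\theta+\varepsilon$ infinitely often, then at suitable times the fitted probability of a wrong answer falls below the true one by a fixed factor, on every item given so far. The likelihood equation then says that the examinee has made too few mistakes, contrary to the strong law of large numbers. The idea of looking at running maxima comes from Chang and Ying, who use it in both contradiction arguments, and our identity (3.4) is a form of the calculation in their display (3.19). The passage from consistency to normality is the standard one, which they also follow.

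Section 2 describes the design and the result for the Rasch model. Section 3 proves the main theorem, for the two-parameter model. Section 4 treats guessing, and Section 5 contains some discussion. Throughout, $x_n\sim y_n$ means $x_n/y_n\to1$.

**2. The adaptive design for the Rasch model.** A Rasch item is most informative when its difficulty equals $\theta$, and its information is then $1/4$. Substituting an estimate for $\theta$ gives the following procedure.

1. *Initialization.* Start with any $b_1$. Use nondecreasing difficulties if $Y_1=1$ and nonincreasing difficulties if $Y_1=0$, until the first time $k_0$ at which $Y_{k_0}\ne Y_1$.

2. *Estimation.* For $n\ge k_0$, let $\hat\theta_n$ be the root of $\sum_{k=1}^n[Y_k-P_k(t)]=0$.

3. *Design.* Put $b_{n+1}=\hat\theta_n$.

THEOREM 1. *For this design, $\hat\theta_n\to\theta$ and $4I_n(\hat\theta_n)/n\to1$ a.s., and $\sqrt{n/4}\,(\hat\theta_n-\theta)\to_{\mathcal L}N(0,1)$.*

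This is the case $a_k\equiv1$ of Theorem 2 below.

**3. The adaptive design for the two-parameter logistic model.** Fix $0<m\le M<\infty$. The discrimination parameters may depend on the past in any way, subject to $a_k\in[m,M]$. Chang and Ying (2009) show that consistency can fail if either bound is dropped.

1. *Initialization.* Proceed as in Section 2.

2. *Estimation.* For $n\ge k_0$, let $\hat\theta_n$ solve the likelihood equation, which we write in terms of wrong answers:
$$
\sum_{k=1}^n a_k(1-Y_k)=\sum_{k=1}^n a_kQ_k(\hat\theta_n).\tag{3.1}
$$

3. *Design.* Put $b_{n+1}=\hat\theta_n$ and choose $a_{n+1}\in[m,M]$.

Each initial item after the first ends the initialization with conditional probability at least $G(-M|\theta-b_1|)$, so $k_0<\infty$ a.s. The function $\sum_{k\le n}a_kQ_k(t)$ decreases strictly from $\sum_{k\le n}a_k$ to 0, so (3.1) has exactly one solution once both responses have occurred.

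THEOREM 2. *For this design, with probability 1,*
$$
\hat\theta_n\to\theta\qquad\text{and}\qquad I_n(\hat\theta_n)\sim I_n(\theta)\sim\frac14\sum_{k=1}^na_k^2 .
$$
*If $\sum_{k=1}^na_k^2/v_n\to_p1$ for a nonrandom sequence $v_n$, then*
$$
\Bigl(\frac14\sum_{k=1}^na_k^2\Bigr)^{1/2}(\hat\theta_n-\theta)\to_{\mathcal L}N(0,1),\tag{3.2}
$$
*and the same limit holds with normalizing factor $I_n(\hat\theta_n)^{1/2}$ or $I_n(\theta)^{1/2}$.*

REMARK 1. This is Theorem 2 of Chang and Ying (2009). Their display (3.4) omits the factor $1/4$, which is required both by their Theorem 1 and by their normalization with the Fisher information.

We use two classical martingale results.

**(L)** *Lévy's strong law* [see Dubins and Freedman (1965) and Freedman (1973)]. Let $X_k\in[0,M]$ be $\mathcal F_k$-measurable and let $\mu_k=E(X_k\mid\mathcal F_{k-1})$. Then $\sum_{k\le n}X_k\sim\sum_{k\le n}\mu_k$ a.s. on the event $\{\sum_k\mu_k=\infty\}$. Its short proof is recalled in the Appendix.

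**(C)** *The martingale central limit theorem* [Hall and Heyde (1980), Corollary 3.1]. Let $\xi_k$ be uniformly bounded martingale differences. If $\sum_{k\le n}E(\xi_k^2\mid\mathcal F_{k-1})/u_n\to_p1$ for nonrandom $u_n\to\infty$, then $u_n^{-1/2}\sum_{k\le n}\xi_k\to_{\mathcal L}N(0,1)$.

PROOF OF THEOREM 2. *Consistency.* Fix an outcome for which $k_0<\infty$ and (L) holds with $X_k=a_k(1-Y_k)$. Suppose that $\limsup\hat\theta_n>\theta+\varepsilon$ for some $\varepsilon>0$. Then there is a $C\ge0$ such that, for infinitely many $n$,

$$
\hat\theta_n\ge\theta+\varepsilon\qquad\text{and}\qquad b_k\le\hat\theta_n+C\quad\text{for all }k\le n.\tag{3.3}
$$

Indeed, if $\sup_k b_k<\infty$, take $C\ge\sup_kb_k-\theta$. Otherwise, take $C=0$ and those $n$ at which $\hat\theta_n=b_{n+1}$ exceeds $\theta+\varepsilon$ and all of $b_1,\ldots,b_n$.

The identity $1-(1+e^y)/(1+e^x)=G(x)(1-e^{y-x})$ gives

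$$
Q_k(s)-Q_k(t)=Q_k(s)\,G(a_k(t-b_k))\,\bigl(1-e^{-a_k(t-s)}\bigr).\tag{3.4}
$$

Let $n$ satisfy (3.3), and take $s=\theta$ and $t=\hat\theta_n$. For every $k\le n$, the product of the last two factors is at least $\eta=G(-MC)(1-e^{-m\varepsilon})>0$. Hence, by (3.1),

$$
\sum_{k=1}^na_k(1-Y_k)=\sum_{k=1}^na_kQ_k(\hat\theta_n)\le(1-\eta)\sum_{k=1}^na_kQ_k(\theta).\tag{3.5}
$$

For each such $n$ we also have $b_{n+1}>\theta$, so $a_{n+1}Q_{n+1}(\theta)\ge m/2$. Thus $\sum_ka_kQ_k(\theta)=\infty$, and (3.5) contradicts (L). This proves that $\limsup\hat\theta_n\le\theta$ a.s.

Replacing $(\theta,b_k,\hat\theta_k,Y_k)$ by $(-\theta,-b_k,-\hat\theta_k,1-Y_k)$ gives a model and design of the same form. Therefore $\liminf\hat\theta_n\ge\theta$ a.s. as well.

*Normality.* We have $I_n(t)=\sum_{k\le n}a_k^2G'(a_k(t-b_k))$, with $G'(0)=1/4$ and $|G''|\le1$. Since $b_k\to\theta$, every sequence $t_n\to\theta$ satisfies

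$$
\Bigl|I_n(t_n)-\frac14\sum_{k=1}^na_k^2\Bigr|\le M^3\sum_{k=1}^n|t_n-b_k|=o(n).
$$

As $\sum_{k\le n}a_k^2\ge m^2n$, it follows that $I_n(t_n)\sim\frac14\sum_{k\le n}a_k^2$. By (3.1) and the mean value theorem,

$$
\sum_{k=1}^na_k[Y_k-P_k(\theta)]=I_n(\theta_n^*)(\hat\theta_n-\theta)
$$

for some $\theta_n^*$ between $\theta$ and $\hat\theta_n$. The left side is a martingale with bounded increments whose conditional variances sum to $I_n(\theta)$. Apply (C) with $u_n=v_n/4$, and use the preceding equivalence with $t_n=\theta$, $\theta_n^*$ and $\hat\theta_n$. Slutsky's theorem gives (3.2) and its two variants. $\square$

**4. The three-parameter logistic model and the modified estimating equation.** Now allow $0\le c_k\le1-\delta_0$, where $\delta_0>0$ is fixed. In the likelihood equation, the residual $Y_k-P_k(t)$ has weight

$$
W_k(t)=\frac{P_k'(t)}{P_k(t)Q_k(t)}=\frac{a_ke^{a_k(t-b_k)}}{c_k+e^{a_k(t-b_k)}}.
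$$

This depends on $t$, and the equation may have several roots. Put $\lambda_k=(1+\sqrt{1+8c_k})/2\in[1,2]$. The information $i_k(t)$ is largest when $e^{a_k(t-b_k)}=\lambda_k$ [Lord (1980), page 152]. Its value there, checked in the Appendix, is

$$
i_k^*=\frac{a_k^2}{8(1-c_k)^2}\bigl[1-20c_k-8c_k^2+(1+8c_k)^{3/2}\bigr].\tag{4.1}
$$

Chang and Ying (2009) freeze the weight at this point, obtaining $w_k=a_k\lambda_k/(c_k+\lambda_k)\in[m/2,M]$. The procedure is as follows.

1. *Initialization.* Proceed as in Section 2. Again $k_0<\infty$ a.s., the lower bound on the stopping probability now being $\delta_0G(-M|\theta-b_1|)$.

2. *Estimation.* For $n\ge k_0$, let $\hat\theta_n$ be the root of
$$
\sum_{k=1}^nw_k[Y_k-P_k(t)]=0.\tag{4.2}
$$
By monotonicity, there is exactly one root if $\sum_{k\le n}w_kY_k>\sum_{k\le n}w_kc_k$, and none otherwise. If there is none, put $\hat\theta_n=r_n$, where $r_n\downarrow-\infty$ is a fixed sequence.

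3. *Design.* Choose $a_{n+1}\in[m,M]$ and $c_{n+1}\in[0,1-\delta_0]$. Use one of the following rules throughout:
$$
b_{n+1}=\hat\theta_n-a_{n+1}^{-1}\log\lambda_{n+1},\tag{4.3}
$$
$$
b_{n+1}=\hat\theta_n.\tag{4.4}
$$

THEOREM 3. *Under either rule, with probability 1, equation (4.2) has a unique root for all large $n$ and $\hat\theta_n\to\theta$. Let $v_n$ be nonrandom.*

(i) *Under (4.3), if $\sum_{k=1}^ni_k^*/v_n\to_p1$, then*
$$
\sqrt{v_n}\,(\hat\theta_n-\theta)\to_{\mathcal L}N(0,1),
$$
*and the same limit holds with $I_n(\hat\theta_n)$ in place of $v_n$.*

(ii) *Under (4.4), if $\sum_{k=1}^nw_k^2(1-c_k^2)/v_n\to_p1$, then*
$$
\frac{\sum_{k=1}^nw_ka_k(1-c_k)}{2\sqrt{v_n}}\,(\hat\theta_n-\theta)\to_{\mathcal L}N(0,1).
$$

REMARK 2. Chang and Ying derive the weights $w_k$ from the maximum information rule (4.3), and their Theorem 3 states the limit in (i). Their design step, however, is printed as (4.4). The distinction matters. For $a_k\equiv1$ and $c_k\equiv3/8$, the limiting variance of $\sqrt n(\hat\theta_n-\theta)$ is $25/3$ under (4.3) and $44/5$ under (4.4). We therefore treat both rules, each with its correct normalization.

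PROOF OF THEOREM 3. *Consistency.* Under either rule, $|b_{n+1}-\hat\theta_n|\le D=m^{-1}\log2$. Fix an outcome for which $k_0<\infty$ and (L) holds for both $w_k(1-Y_k)$ and $w_kY_k$. Identity (3.4) remains true, since guessing multiplies both sides by $1-c_k$.

Suppose that $\limsup\hat\theta_n>\theta+\varepsilon$. Then (3.3) again holds infinitely often. When $\sup_kb_k=\infty$, we now take $C=D$ and those $n$ at which $b_{n+1}$ exceeds $\theta+\varepsilon+D$ and all earlier difficulties. Since $r_n\to-\infty$, the estimate solves (4.2) at all large $n$ satisfying (3.3). At these times (3.4) gives

$$
\sum_{k=1}^nw_k(1-Y_k)=\sum_{k=1}^nw_kQ_k(\hat\theta_n)\le(1-\eta)\sum_{k=1}^nw_kQ_k(\theta).
$$

At the same times $Q_{n+1}(\theta)\ge\delta_0G(-MD)$, so the last sum diverges. This contradicts (L). Hence $\limsup\hat\theta_n\le\theta$, and in particular $\sup_kb_k<\infty$.

Suppose next that $\liminf\hat\theta_n<\theta-\varepsilon$. Choose times as for (3.3), with the inequalities reversed, and enlarge $C$ to exceed $\sup_kb_k-\theta$. We obtain infinitely many $n$ such that

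$$
\hat\theta_n\le\theta-\varepsilon\qquad\text{and}\qquad\hat\theta_n-C\le b_k\le\theta+C\quad\text{for all }k\le n.
$$

For these $n$ and all $k\le n$, identity (3.4) with $s=\hat\theta_n$ and $t=\theta$ gives

$$
P_k(\theta)-P_k(\hat\theta_n)\ge\eta'=\delta_0G(-MC)^2(1-e^{-m\varepsilon})>0.
$$

In particular $P_k(\theta)\ge\eta'$ for every $k$, so $\sum_kw_kP_k(\theta)=\infty$. Moreover,

$$
\sum_{k=1}^nw_kY_k\le\sum_{k=1}^nw_kP_k(\hat\theta_n)\le(1-\eta')\sum_{k=1}^nw_kP_k(\theta).
$$

The first inequality is an equality if (4.2) has a root. Otherwise it follows from $\sum_{k\le n}w_kY_k\le\sum_{k\le n}w_kc_k$. This again contradicts (L), so $\hat\theta_n\to\theta$. Consequently $\hat\theta_n\ne r_n$ for all large $n$, and (4.2) eventually has a root.

*Normality.* Let $f_k$ stand for any one of
$$
w_kP_k',\qquad w_k^2P_kQ_k,\qquad i_k=W_kP_k'.
$$
These functions have a common Lipschitz constant, because $P_k$, $P_k'$, $W_k$ and their derivatives are bounded in terms of $M$ alone. By consistency, every sequence $t_n\to\theta$ therefore satisfies

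$$
\sum_{k=1}^nf_k(t_n)=\sum_{k=k_0+1}^nf_k(\hat\theta_{k-1})+o(n).\tag{4.5}
$$

The summands on the right are bounded away from zero, since $a_k\ge m$, $w_k\ge m/2$, $1-c_k\ge\delta_0$ and $0\le a_k(\hat\theta_{k-1}-b_k)\le\log2$. Thus the ratio of the two sums tends to 1.

For large $n$, (4.2) and the mean value theorem give

$$
\sum_{k=1}^nw_k[Y_k-P_k(\theta)]=J_n(\hat\theta_n-\theta),\qquad J_n=\sum_{k=1}^nw_kP_k'(\theta_n^*),
$$

where $\theta_n^*\to\theta$. The martingale on the left has bounded increments whose conditional variances sum to $V_n=\sum_{k\le n}w_k^2P_k(\theta)Q_k(\theta)$.

Under (4.3), $w_k=W_k(\hat\theta_{k-1})$ for $k>k_0$, so all three choices of $f_k(\hat\theta_{k-1})$ equal $i_k^*$. By (4.5),
$$
J_n\sim V_n\sim I_n(\hat\theta_n)\sim\sum_{k=1}^ni_k^*.
$$
Under (4.4), it gives instead
$$
J_n\sim\frac14\sum_{k=1}^nw_ka_k(1-c_k),\qquad V_n\sim\frac14\sum_{k=1}^nw_k^2(1-c_k^2).
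$$
Parts (i) and (ii) follow from (C), with $u_n=v_n$ and $u_n=v_n/4$ respectively, and Slutsky's theorem. $\square$

**5. Discussion.** Two choices shorten the proof. The first is to measure the score against the expected number of wrong answers instead of the Fisher information. A very hard item carries almost no information, but it is almost certain to be missed. The assumption that the estimates are too large therefore supplies the divergence needed for the strong law. The second is the slack $C$ in (3.3). It lets one inequality exclude both an infinite upper limit and a finite upper limit above $\theta$.

Guessing destroys the symmetry between right and wrong answers. It cancels from the ratio $Q_k(t)/Q_k(\theta)$, but it can make $P_k(t)/P_k(\theta)$ arbitrarily close to 1 on very hard items. This is why Section 4 treats the upper limit first.

The consistency proof in Section 4 uses the difficulty rule only through a bound on $|b_{n+1}-\hat\theta_n|$. It therefore also applies when difficulties are rounded to an equally spaced grid on the real line. It does use both bounds on $a_k$, and it leaves open the question of Chang and Ying whether consistency survives when $a_k$ grows as $o(\sqrt k)$.

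## APPENDIX

PROOF OF (L). This is the usual argument. Rescale so that $M=1$, and put $T_n=1+\sum_{k\le n}\mu_k$. Then $T_k$ is $\mathcal F_{k-1}$-measurable, $\operatorname{Var}(X_k\mid\mathcal F_{k-1})\le\mu_k$, and

$$
\sum_{k\ge1}\frac{\mu_k}{T_k^2}\le\sum_{k\ge1}\Bigl(\frac1{T_{k-1}}-\frac1{T_k}\Bigr)\le1.
$$

The martingale $\sum_{k\le n}(X_k-\mu_k)/T_k$ is thus bounded in $L^2$ and converges a.s. On $\{T_n\to\infty\}$, Kronecker's lemma gives $\sum_{k\le n}(X_k-\mu_k)=o(T_n)$. $\square$

VERIFICATION OF (4.1). Drop the subscript $k$. From $\sqrt{1+8c}=2\lambda-1$ we get $c=\lambda(\lambda-1)/2$. Hence $c+\lambda=\lambda(1+\lambda)/2$ and $1-c=(2-\lambda)(1+\lambda)/2$, and the bracket in (4.1) equals $2\lambda(2-\lambda)^3$. At $e^{a(t-b)}=\lambda$, therefore,

$$
i(t)=\frac{a^2(1-c)\lambda^2}{(c+\lambda)(1+\lambda)^2}=\frac{a^2\lambda(2-\lambda)}{(1+\lambda)^2}=\frac{a^2\cdot2\lambda(2-\lambda)^3}{8(1-c)^2}=i^*.\qquad\square
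$$
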